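\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{Ass}{Assumption}
\renewcommand{\theAss}{\Alph{Ass}}

\begin{document}
\title{A short proof of the sharp deviation formula\\ for intersections of Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Fr\"uhwirth and Prochno for the volume of the intersection of two high-dimensional Orlicz balls. Their Edgeworth expansion and oscillatory integral estimates are replaced by one application of L\'evy's continuity theorem, and the parameters of the change of measure are found by elementary convexity. The proof needs no smoothness of the Orlicz functions. When one function grows strictly faster than the other, it gives the largest possible interval of radii. Sharp thin-shell concentration follows as well.
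\end{abstract}

\section{Introduction \& Main results}

How much of one high-dimensional ball is covered by another? For $\ell_p$-balls, Schechtman and Schmuckenschl\"ager \cite{SS} proved that the covered proportion tends to $0$ or to $1$, according to whether the radius of the second ball lies below or above a critical value. We consider this question for the Orlicz balls
\[
\B_R^{(n,V)}:=\Big\{x\in\R^n:\sum_{i=1}^nV(x_i)\le nR\Big\},\qquad R\in(0,\infty),
\]
where $V:\R\to[0,\infty)$ is an \emph{Orlicz function}, that is, an even convex function whose only zero is $0$. Their asymptotic volume was found by Kabluchko and Prochno \cite{KP} and by Barthe and Wolff \cite{BW}, and \cite{KP} also extends the threshold phenomenon to them. Both papers pass to a Gibbs measure by the exponential change of measure familiar from Bahadur and Ranga Rao \cite{BR} and Petrov \cite{Pe}. Sharp large deviations for $\ell_p$-balls were obtained by Liao and Ramanan \cite{LR} and by Kaufmann \cite{Ka}.

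Fr\"uhwirth and Prochno \cite{FP} determined the exact asymptotics of the proportion of $\B_R^{(n,V)}$ that lies outside a second Orlicz ball $\B_t^{(n,W)}$. Their proof, the only one known to us, uses a Gibbs measure with two parameters and has two long parts. The first constructs the parameters by following an implicitly defined curve and studying weak limits of the Gibbs measures along it. The second establishes a bivariate Edgeworth expansion. This requires Cram\'er's condition $\limsup_{|\xi|\to\infty}|\chi(\xi)|<1$ for the characteristic function $\chi$ of a random vector supported on a curve. The condition is approached through van der Corput's lemma, and for that reason $V$ and $W$ are assumed to be $\mathcal C^2$ off a discrete set.

We keep the change of measure of \cite{FP} and replace both parts. The main observation is that Cram\'er's condition is not needed. It is enough that $|\chi(\xi)|<1$ for $\xi\ne0$, and here this follows from the intermediate value theorem. The parameters come from the inverse function theorem near the threshold, and from minimising a convex function over a quadrant away from it.

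The tools are classical. Lemma \ref{lem:llt} is a form of the local limit theorem of Shepp \cite{Sh} and Stone \cite{St65}. We prove it in full with the device, found in Breiman's book \cite[Chapter 10]{Br}, of weighting by a positive function whose Fourier transform has compact support. Local limit theorems are a standard route to sharp large deviations (see, e.g., \cite{BM,CS,St67}), and the minimisation in Lemma \ref{lem:tilt} is a version of the existence argument for maximum likelihood estimators in exponential families \cite[Chapter 9]{BN}.

\subsection{Main results}

Fix $R\in(0,\infty)$ and linearly independent Orlicz functions $V$ and $W$. No differentiability is assumed. We use the two growth conditions of \cite{FP}.

\begin{Ass}\label{ass:A}
$\liminf_{x\to\infty}V(x)/W(x)>0$.
\end{Ass}
\begin{Ass}\label{ass:B}
$\lim_{x\to\infty}V(x)/W(x)=\infty$.
\end{Ass}

Assumption \ref{ass:B} implies both Assumption \ref{ass:A} and linear independence. Put
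\[
\varphi(\alpha,\beta):=\log\int_\R e^{\alpha V(x)+\beta W(x)}\,dx,
\qquad
\I(R,t):=\sup_{(\alpha,\beta)\in\R^2}\big[\alpha R+\beta t-\varphi(\alpha,\beta)\big].
\]
Let $\D$ be the interior of $\{\varphi<\infty\}$. For $(\alpha,\beta)\in\D$, the Gibbs measure $\mu_{\alpha,\beta}$ is the probability measure on $\R$ with density $e^{\alpha V+\beta W-\varphi(\alpha,\beta)}$. Under Assumption \ref{ass:A}, Lemma \ref{lem:tilt} provides a unique $\alpha_*<0$ with $\int V\,d\mu_{\alpha_*,0}=R$. We set
\[
m:=\int W\,d\mu_{\alpha_*,0},\qquad
\sigma_*^2:=\int(V-R)^2\,d\mu_{\alpha_*,0},\qquad
J(t):=\I(R,t)-\I(R,m).
\]
Finally, let
\[
t_{\max}:=\sup\Big\{\frac1k\sum_{i=1}^kW(x_i):k\in\N,\ x\in\B_R^{(k,V)}\Big\}.
\]
Taking $k=1$ shows that $t_{\max}\ge W(V^{-1}(R))$, where $V^{-1}$ is the inverse of $V$ on $[0,\infty)$.

\begin{thmalpha}\label{thm:main}
$(i)$ Under Assumption \ref{ass:A} there is an $\varepsilon>0$ such that, for each $t\in(m,m+\varepsilon)$, as $n\to\infty$,
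\begin{equation}\label{eq:main}
\frac{\vol_n\big(\B_R^{(n,V)}\cap\B_t^{(n,W)}\big)}{\vol_n\big(\B_R^{(n,V)}\big)}
=1-\frac{e^{-nJ(t)}}{\sqrt{2\pi n}\,\sigma(t)}\,(1+o(1)).
\end{equation}
Here $J(t)>0$ and
\begin{equation}\label{eq:sigma}
\sigma(t):=\frac{|\alpha\beta|\sqrt{\det H_\varphi(\alpha,\beta)}}{|\alpha_*|\,\sigma_*}\in(0,\infty),
\end{equation}
where $H_\varphi$ is the Hessian of $\varphi$ and $(\alpha,\beta)$ is the unique point of $\D$ with $\nabla\varphi(\alpha,\beta)=(R,t)$.

$(ii)$ Under Assumption \ref{ass:B} the same holds for each $t\in(m,t_{\max})$, and in particular whenever $m<t<W(V^{-1}(R))$.
\end{thmalpha}

\begin{rem}
Theorem \ref{thm:main} contains the first main theorem of \cite{FP}. The exponent is printed there as $\I(R,t)$, and it has to be read as normalised to vanish at $t=m$. Indeed, the proof in \cite{FP} arrives at $J(t)$, and dilating the arguments of $V$ and $W$ by a common factor shifts $\I$ by a constant without changing the volume ratio. Also, $m$ is introduced in \cite{FP} as an almost sure limit. Corollary \ref{cor:shell} shows that the two definitions agree.
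\end{rem}

\begin{rem}
Theorem \ref{thm:main} goes beyond \cite{FP} in two respects. It drops the smoothness hypothesis, as was expected to be possible in \cite[Remark 2.2]{FP}. Moreover, the endpoint in $(ii)$ is optimal, because $\B_R^{(n,V)}\subseteq\B_t^{(n,W)}$ for all $n$ once $t\ge t_{\max}$. This endpoint can exceed $W(V^{-1}(R))$. For $V(x)=|x|+x^4$, $W(x)=x^2$ and $R=1/4$ we have $W(V^{-1}(R))<1/16$, while the point $(1,0,\dots,0)\in\R^8$ gives $t_{\max}\ge1/8$.
\end{rem}

The proof treats deviations below $m$ at the same time. This gives the following corollary, whose case $W(x)=x^2$ is the thin-shell formula of \cite{FP}. The Berry--Esseen bound of \cite{FP} is a separate result, which we neither use nor reprove.

\begin{cor}\label{cor:shell}
Let Assumption \ref{ass:A} hold, let $X^{(n,V)}$ be uniformly distributed on $\B_R^{(n,V)}$, and put $M_n:=\frac1n\sum_{i=1}^nW(X_i^{(n,V)})$. For every sufficiently small $\delta>0$,
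\[
\mathbb P\big[|M_n-m|>\delta\big]=\frac{e^{-n\min\{J(m-\delta),J(m+\delta)\}}}{\sqrt{2\pi n}\,\tilde\sigma}\,(1+o(1)),
\]
where $1/\tilde\sigma$ is the sum of $1/\sigma(t)$ over those $t\in\{m-\delta,m+\delta\}$ at which the minimum is attained. Moreover, $M_n\to m$ almost surely, however the vectors $X^{(n,V)}$ are coupled.
\end{cor}

\section{Notation and Preliminaries}

\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, $a_+$ for $\max\{a,0\}$, and $a_n\sim b_n$ if $a_n/b_n\to1$. The Fourier transform of a finite Borel measure $\nu$ on $\R^d$ is $\widehat\nu(\eta):=\int e^{i\langle\eta,s\rangle}\,\nu(ds)$.

We use L\'evy's continuity theorem in the following form. \emph{If $\nu_n$ and $\nu$ are non-zero finite Borel measures on $\R^d$ and $\widehat\nu_n\to\widehat\nu$ pointwise, then $\int f\,d\nu_n\to\int f\,d\nu$ for every bounded Borel function $f$ that is continuous $\nu$-almost everywhere.} For probability measures see \cite[Section 29]{Bi}. The general case follows on dividing by the total masses $\widehat\nu_n(0)\to\widehat\nu(0)$.

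\subsection{Orlicz functions \& Gibbs measures}

By convexity, $V$ is continuous and $V(x)\ge V(1)|x|$ for $|x|\ge1$, so $e^{\alpha V}$ is integrable for $\alpha<0$. Hence, if $c>0$ is such that $W-cV$ is bounded above, then $\varphi$ is finite on the open set $\{\alpha+c|\beta|<0\}$. Under Assumption \ref{ass:A} some $c>0$ has this property, and under Assumption \ref{ass:B} every $c>0$ does. Thus
\begin{equation}\label{eq:domain}
(-\infty,0)\times\{0\}\subseteq\D\ \text{ under Assumption \ref{ass:A}},\qquad
(-\infty,0)\times\R\subseteq\D\ \text{ under Assumption \ref{ass:B}}.
\end{equation}
The function $\varphi:\R^2\to(-\infty,\infty]$ is convex by H\"older's inequality and lower semicontinuous by Fatou's lemma. On the open convex set $\D$ we may differentiate under the integral sign. So $\varphi$ is smooth there, and $\nabla\varphi(\alpha,\beta)$ and $H_\varphi(\alpha,\beta)$ are the mean and the covariance matrix of $(V,W)$ under $\mu_{\alpha,\beta}$.

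\section{Proofs}

Assumption \ref{ass:A} is in force throughout this section.

\subsection{Auxiliary Results}

The first lemma takes the place of Cram\'er's condition.

\begin{lem}\label{lem:nonlattice}
Let $(\alpha,\beta)\in\D$. Then $\big|\int e^{i(aV+bW)}\,d\mu_{\alpha,\beta}\big|<1$ for all $(a,b)\in\R^2\setminus\{0\}$, and $H_\varphi(\alpha,\beta)$ is positive definite.
\end{lem}

\begin{proof}
The continuous function $f:=aV+bW$ vanishes at $0$ but not everywhere, so its range is a non-degenerate interval. For each $c\in\R$, the open set $\{x:f(x)\notin c+2\pi\mathbb Z\}$ is therefore non-empty and has positive $\mu_{\alpha,\beta}$-measure. Thus $e^{if}$ is not almost surely constant, which is the first claim. In particular $f$ has positive variance, which is the second.
\end{proof}

Consequently $\varphi$ is strictly convex on $\D$, and
\begin{equation}\label{eq:monotone}
\langle\nabla\varphi(\theta)-\nabla\varphi(\theta'),\theta-\theta'\rangle>0\qquad\text{for distinct }\theta,\theta'\in\D.
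\end{equation}
In particular, $\nabla\varphi$ is injective on $\D$. Call $t$ \emph{admissible} if there is a point $(\alpha,\beta)\in\D$ with
\begin{equation}\label{eq:admissible}
\nabla\varphi(\alpha,\beta)=(R,t),\qquad\alpha<0,\qquad\beta\,(t-m)>0.
\end{equation}
The first condition says that $(\alpha,\beta)$ is a critical point of the convex function
\[
F_t(\alpha,\beta):=\varphi(\alpha,\beta)-\alpha R-\beta t=\log\int_\R e^{\alpha(V(x)-R)+\beta(W(x)-t)}\,dx.
\]

\begin{lem}\label{lem:tilt}
There is a unique $\alpha_*<0$ with $\partial_\alpha\varphi(\alpha_*,0)=R$. Moreover:

$(i)$ there is an $\varepsilon>0$ such that every $t$ with $0<|t-m|<\varepsilon$ is admissible;

$(ii)$ under Assumption \ref{ass:B}, every $t\in(m,t_{\max})$ is admissible.
\end{lem}

\begin{proof}
The function $\alpha\mapsto\log\int e^{\alpha(V-R)}\,dx$ is strictly convex on $(-\infty,0)$. It tends to $\infty$ as $\alpha\uparrow0$ by Fatou's lemma, and as $\alpha\to-\infty$ because $V<R/2$ near $0$. So it has exactly one critical point $\alpha_*$. By the definition of $m$, we have $\nabla\varphi(\alpha_*,0)=(R,m)$.

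$(i)$ By the inverse function theorem, $\nabla\varphi$ maps $\D\cap\{\alpha<0\}$ onto an open set. This set contains $(R,m)$, and hence $(R,t)$ for all $t$ near $m$. If $t\neq m$ and $\nabla\varphi(\alpha,\beta)=(R,t)$, then \eqref{eq:monotone} for the points $(\alpha,\beta)$ and $(\alpha_*,0)$ reads $\beta\,(t-m)>0$.

$(ii)$ Since $t<t_{\max}$, there are $k\in\N$ and $z\in\B_R^{(k,V)}$ with $\sum_iW(z_i)>kt$. Multiplying $z$ by a factor slightly below $1$, we may also assume $\sum_iV(z_i)<kR$. So there are $\delta>0$ and a Euclidean ball $U\subseteq\R^k$ on which $\sum_i(V(x_i)-R)\le-\delta$ and $\sum_i(W(x_i)-t)\ge\delta$. On the closed quadrant $K:=\{\alpha\le0\le\beta\}$ this gives
\[
e^{kF_t(\alpha,\beta)}=\int_{\R^k}e^{\alpha\sum_i(V(x_i)-R)+\beta\sum_i(W(x_i)-t)}\,dx\ \ge\ \vol_k(U)\,e^{\delta(|\alpha|+\beta)}.
\]
As $F_t$ is lower semicontinuous and $F_t(\alpha_*,0)<\infty$, it follows that $F_t$ attains a finite minimum over $K$ at some point $(\alpha,\beta)$. We have $\alpha<0$, because $F_t=\infty$ on $\{0\}\times[0,\infty)$. Hence $(\alpha,\beta)\in\D$ by \eqref{eq:domain}, and $\partial_\alpha F_t(\alpha,\beta)=0$. If $\beta=0$, this forces $\alpha=\alpha_*$, and then $\partial_\beta F_t(\alpha_*,0)=m-t<0$ contradicts minimality. So $\beta>0$, the minimum is interior to $K$, and $\nabla F_t(\alpha,\beta)=0$.
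\end{proof}

\subsection{Establishing a local limit theorem}

The next lemma is used with $d=2$ for the part of $\B_R^{(n,V)}$ outside $\B_t^{(n,W)}$, and with $d=1$ for the whole ball.

\begin{lem}\label{lem:llt}
Let $S_n$ be the sum of $n$ independent copies of a centred random vector in $\R^d$ with finite, positive definite covariance matrix $\Sigma$. Suppose that the characteristic function $\chi$ of this vector satisfies $|\chi(\xi)|<1$ for $\xi\ne0$. Let $g(s):=e^{-s_1-\dots-s_d}\,\mathbf 1_Q(s)$, where $Q$ is a Borel set with $(0,\infty)^d\subseteq Q\subseteq[0,\infty)^d$. Then
\[
c_n\,\E[g(S_n)]\longrightarrow1,\qquad\text{where }c_n:=(2\pi n)^{d/2}\sqrt{\det\Sigma}.
\]
\end{lem}

\begin{proof}
Let $\kappa(\xi):=\prod_{j=1}^d(1-|\xi_j|)_+^2$. Two integrations by parts in each variable give
\[
h(s):=\int_{\R^d}\kappa(\xi)e^{i\langle\xi,s\rangle}\,d\xi=\prod_{j=1}^d\frac{4(s_j-\sin s_j)}{s_j^3}.
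\]
Each factor is continuous (with value $2/3$ at $0$), strictly positive, and asymptotic to $4/s_j^2$ at infinity. Hence $h$ is integrable and $g/h$ is bounded. Consider the finite measures
\[
\nu_n(ds):=c_n\,h(s)\,\mathbb P[S_n\in ds]\qquad\text{and}\qquad\nu(ds):=h(s)\,ds.
\]
Fix $\eta\in\R^d$. Fourier inversion gives $\widehat\nu(\eta)=(2\pi)^d\kappa(-\eta)$. Fubini's theorem and the substitution $\xi=u/\sqrt n$ give
\begin{equation}\label{eq:fourier}
\widehat\nu_n(\eta)=c_n\int_{\R^d}\kappa(\xi-\eta)\chi(\xi)^n\,d\xi
=c_1\int_{\R^d}\kappa\Big(\frac u{\sqrt n}-\eta\Big)\,\chi\Big(\frac u{\sqrt n}\Big)^n\,du.
\end{equation}
Since $\chi(\xi)=1-\frac12\langle\Sigma\xi,\xi\rangle+o(|\xi|^2)$ as $\xi\to0$, the last integrand converges pointwise to $\kappa(-\eta)e^{-\langle\Sigma u,u\rangle/2}$. By the same expansion, $(1-|\chi(\xi)|)/|\xi|^2$ has a positive lower limit at $0$, and elsewhere it is continuous and positive. So there is a $\gamma=\gamma(\eta)>0$ such that
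\[
|\chi(\xi)|\le1-\gamma|\xi|^2\le e^{-\gamma|\xi|^2}
\]
on the compact support of $\kappa(\cdot-\eta)$. The last integrand in \eqref{eq:fourier} is thus dominated by $e^{-\gamma|u|^2}$, and
\[
\widehat\nu_n(\eta)\longrightarrow c_1\,\kappa(-\eta)\int_{\R^d}e^{-\langle\Sigma u,u\rangle/2}\,du=(2\pi)^d\kappa(-\eta)=\widehat\nu(\eta).
\]
The bounded function $g/h$ is continuous off the $\nu$-null set $\partial Q$, so L\'evy's continuity theorem yields
\[
c_n\,\E[g(S_n)]=\int\frac gh\,d\nu_n\longrightarrow\int\frac gh\,d\nu=\int_{\R^d}g(s)\,ds=1.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ be admissible, on either side of $m$, and take $(\alpha,\beta)$ as in \eqref{eq:admissible}. A critical point of a convex function is a global minimum, so
\[
\I(R,t)=-F_t(\alpha,\beta)\qquad\text{and}\qquad\I(R,m)=-F_m(\alpha_*,0)=-F_t(\alpha_*,0).
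\]
Since $F_t$ is strictly convex on $\D$ and $\beta\neq0$, we get $J(t)=F_t(\alpha_*,0)-F_t(\alpha,\beta)>0$.

For $x\in\R^n$ put
\[
s(x):=\sum_{i=1}^n\Big(\alpha\,\big(V(x_i)-R\big),\ \beta\,\big(W(x_i)-t\big)\Big)\in\R^2,
\]
and let $S_n:=s(X_1,\dots,X_n)$, where the $X_i$ are independent with law $\mu_{\alpha,\beta}$. The summands of $S_n$ are centred, and their covariance matrix has determinant $\alpha^2\beta^2\det H_\varphi(\alpha,\beta)$. As $\alpha\beta\ne0$, Lemma \ref{lem:nonlattice} shows that they satisfy the hypotheses of Lemma \ref{lem:llt}. Take $Q:=[0,\infty)\times(0,\infty)$. Because $\alpha<0$,
\[
A_n(t):=\{x\in\R^n:s(x)\in Q\}=\Big\{x\in\B_R^{(n,V)}:\beta\sum_{i=1}^n\big(W(x_i)-t\big)>0\Big\}.
\]
The vector $(X_1,\dots,X_n)$ has density $\exp\big(s_1(x)+s_2(x)+n\I(R,t)\big)$. Therefore, by Lemma \ref{lem:llt},
\[
\vol_n(A_n(t))=e^{-n\I(R,t)}\,\E[g(S_n)]\sim\frac{e^{-n\I(R,t)}}{2\pi n\,|\alpha\beta|\sqrt{\det H_\varphi(\alpha,\beta)}}.
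\]
Now repeat this with $d=1$, the measure $\mu_{\alpha_*,0}$, the sum $s(x):=\sum_i\alpha_*(V(x_i)-R)$ and $Q:=[0,\infty)$. The joint density is $\exp(s(x)+n\I(R,m))$, the summands have variance $\alpha_*^2\sigma_*^2$, and $\{s\in Q\}=\B_R^{(n,V)}$. We recover the formula of \cite{BW,KP},
\[
\vol_n\big(\B_R^{(n,V)}\big)\sim\frac{e^{-n\I(R,m)}}{\sqrt{2\pi n}\,|\alpha_*|\,\sigma_*}.
\]
Dividing, we obtain for every admissible $t$, with $\sigma(t)$ as in \eqref{eq:sigma},
\begin{equation}\label{eq:ratio}
\frac{\vol_n(A_n(t))}{\vol_n\big(\B_R^{(n,V)}\big)}\sim\frac{e^{-nJ(t)}}{\sqrt{2\pi n}\,\sigma(t)}.
\end{equation}
If $t>m$, then $\beta>0$ and $A_n(t)=\B_R^{(n,V)}\setminus\B_t^{(n,W)}$, so \eqref{eq:ratio} is \eqref{eq:main}. By Lemma \ref{lem:tilt}, every $t$ in parts $(i)$ and $(ii)$ of the theorem is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shell}]
Let $0<\delta<\varepsilon$, with $\varepsilon$ from Lemma \ref{lem:tilt}. Since $\beta$ has the sign of $t-m$, the left-hand side of \eqref{eq:ratio} equals $\mathbb P[M_n>m+\delta]$ for $t=m+\delta$ and $\mathbb P[M_n<m-\delta]$ for $t=m-\delta$. Adding the two gives the formula. These probabilities are summable in $n$ because $J(m\pm\delta)>0$, so $M_n\to m$ almost surely by the Borel--Cantelli lemma.
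\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BR} R.~R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem{BN} O. Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

\bibitem{BW} F. Barthe and P. Wolff. Volume properties of high-dimensional Orlicz balls. In \emph{High Dimensional Probability IX}. Birkh\"auser, 2023. arXiv:2106.01675.

\bibitem{Bi} P. Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem{BM} A.~A. Borovkov and A.~A. Mogulskii. Integro-local limit theorems including large deviations for sums of random vectors. I, II. \emph{Theory Probab. Appl.}, 43:1--12, 1999, and 45:3--22, 2001.

\bibitem{Br} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem{CS} N.~R. Chaganty and J. Sethuraman. Multidimensional strong large deviation theorems. \emph{J. Statist. Plann. Inference}, 55:265--280, 1996.

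\bibitem{FP} L. Fr\"uhwirth and J. Prochno. Sharp concentration phenomena in high-dimensional Orlicz balls. arXiv:2407.15579, 2024.

\bibitem{KP} Z. Kabluchko and J. Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. \emph{J. Math. Anal. Appl.}, 495:124687, 2021. arXiv:2007.05247.

\bibitem{Ka} T. Kaufmann. Sharp asymptotics for $q$-norms of random vectors in high-dimensional $\ell_p^n$-balls. arXiv:2102.13513, 2021.

\bibitem{LR} Y.-T. Liao and K. Ramanan. Geometric sharp large deviations for random projections of $\ell_p^n$ spheres and balls. \emph{Electron. J. Probab.}, 29:1--56, 2024.

\bibitem{Pe} V.~V. Petrov. On the probabilities of large deviations for sums of independent random variables. \emph{Theory Probab. Appl.}, 10:287--298, 1965.

\bibitem{SS} G. Schechtman and M. Schmuckenschl\"ager. Another remark on the volume of the intersection of two $L_p^n$ balls. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, pages 174--178. Springer, 1991.

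\bibitem{Sh} L.~A. Shepp. A local limit theorem. \emph{Ann. Math. Statist.}, 35:419--423, 1964.

\bibitem{St65} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36:546--551, 1965.

\bibitem{St67} C. Stone. On local and ratio limit theorems. In \emph{Proc. Fifth Berkeley Sympos. Math. Statist. and Probability}, Vol.~II, Part~2, pages 217--224. Univ. California Press, 1967.

\end{thebibliography}
\end{document}
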